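\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\K}{\mathcal{K}}

\title{Singular moment maps and uniform asymptotics\\
of equivariant Szeg\"o kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Consider a connected complex projective manifold $M$ of dimension
$n$, polarized by a Hermitian holomorphic line bundle $L$ whose
curvature is $-2\pi i\Omega$ for a K\"ahler form $\Omega$. Suppose
that a compact connected Lie group $G$ acts holomorphically on $M$
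and on $L$, preserving the metric. The action on $L$ determines a
moment map $\Phi:M\to\mathfrak g^*$, and both actions extend to
algebraic actions of the complexification $\tilde G$. We set
$Z=\Phi^{-1}(0)$. The semistable locus $M^{ss}$ consists of the
points $p$ for which $\overline{\tilde G\cdot p}$ meets $Z$; the
intersection is then a single $G$-orbit \cite[\S2]{sj}.

Fix an irreducible representation $V_\omega$ of $G$. Let $\{s_j\}$ be
a basis of the isotypical component $H^0(M,L^{\otimes k})_\omega$,
orthonormal for the volume form $\Omega^n/n!$. The function
$$\nu_{k,\omega}(p)=\sum_j\|s_j(p)\|^2\qquad(p\in M)$$
is the diagonal value of the equivariant Szeg\"o kernel. The main
theorem of Paoletti's paper \cite{p1} expands it on $Z$ in descending
powers of $k$, provided that $0$ is a regular value of $\Phi$ and
that $G$ acts freely on $Z$. Here we give a complete expansion with
no hypothesis on $\Phi$. It is uniform on the whole of $M$, and its
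remainders are small \emph{relative to $\nu_{k,\omega}$ itself}, even
where that function is exponentially small or close to its zero
locus.

Let us first recall what is known. When $0$ is a regular value, Ma
and Zhang \cite{mz} and Paoletti \cite{p2} obtained expansions near
$Z$, allowing finite stabilizers. Singular values were treated
recently by Galasso \cite[Theorem 1.1]{gal}. He fixes a point
$q\in Z$, with arbitrary stabilizer, and expands the kernel at
distance $O(k^{-1/2})$ from $q$. The remainders there are additive,
and their constants depend on $q$. That theorem therefore does not
describe what happens when $q$ approaches a more singular orbit as
$k$ grows, although the leading terms of the two regimes are matched
formally in \cite[Remark 1.1]{gal}. Nor does it give the size of
$\nu_{k,\omega}$ away from $Z$, where \cite{p1} and \cite{mz} prove
the bound $O(k^{-\infty})$ in the regular case.

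To state the results we need some notation. Give $G$ a bi-invariant
metric; Haar measures will have total mass one. For $q\in Z$, let
$G_q$ be the stabilizer, $d=d(q)$ the real dimension of $G\cdot q$,
and $\vol(G\cdot q)$ its Riemannian volume (equal to $1$ if $d=0$).
Let $W_q\subseteq T_qM$ be the orthocomplement of
$T_q(\tilde G\cdot q)$, with its Hermitian product
$\langle\,,\rangle$, linear in the first variable. The group $G_q$
acts on $L_q$ by a character $\alpha_q$, which is trivial on the
identity component because $\Phi(q)=0$. There are finitely many orbit
types, so we may fix $\ell\ge1$ with $\alpha_q^\ell=1$ for all
$q\in Z$.

\begin{defn}
For $q\in Z$, let $r(q)$ be the largest number $r\le 1$ such that
$$\dist_M(g\cdot q,q)\ge r\,\dist_G(g,G_q)\qquad\text{for all }g\in G.$$
\end{defn}

This number is positive, since $G/G_q\to M$ is an embedding. It tends
to zero when $q$ approaches an orbit with larger stabilizer. The
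large parameter in our expansion will be $\sqrt k\,r(q)$.

At each $q\in Z$ we choose a holomorphic chart $\kappa_q$, defined on
a ball in $T_qM$, with $\kappa_q(0)=q$ and $d_0\kappa_q=\mathrm{id}$.
We also choose a holomorphic frame $\e_q(z)\in L_{\kappa_q(z)}$. We
require, for $h\in G_q$,
\begin{equation}\label{eqn:chart}
\begin{gathered}
h\cdot\kappa_q(z)=\kappa_q(hz),\qquad
h\cdot\e_q(z)=\alpha_q(h)\,\e_q(hz),\\
\varphi_q(z):=-\log\|\e_q(z)\|^2=\pi|z|^2+O(|z|^3).
\end{gathered}
\end{equation}
In \S1 these choices are made once and for all, with bounds
independent of $q$.

\begin{defn}
Let $E=V_\omega^*$, and let $\rho$ be the representation of $\tilde G$
on $E$, unitary on $G$. Given $q$ and $k$, a \emph{covariant} is a
holomorphic map $f$ from $W_q$, or from a ball centered at
$0\in W_q$, to $E$ such that
$$f(hz)=\alpha_q(h)^k\rho(h)f(z)\qquad(h\in G_q).$$
Let $f$ run through an orthonormal basis of the covariants in
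$L^2(W_q,e^{-\pi|z|^2}dz)\otimes E$. For $a\in\tilde G$ and
$w\in W_q$ put
\begin{align*}
F_{q,k}(a,w)&=\sum_f\|\rho(a)f(w)\|^2\\
&=\int_{G_q}\alpha_q(h)^k\,\tr\big(\rho(a)\rho(h)\rho(a)^*\big)\,
e^{\pi\langle w,hw\rangle}\,dh.
\end{align*}
\end{defn}

The second expression comes from averaging the reproducing kernel
$e^{\pi\langle u,v\rangle}$ of Fock space over $G_q$. Note that
$F_{q,k}$ depends on $k$ only modulo $\ell$.

\begin{thm}\label{thm:1}
For every $\omega$ there exist constants $\Lambda_0,C_1,C_2,\ldots$
and real functions $c_l=c_l(q,k;a,w)$, $l\ge1$, with the following
properties. Each $c_l$ depends on $k$ only modulo $\ell$, has the
parity of $l$ in $w$, and satisfies $|c_l|\le C_l(1+|w|)^{3l}$.
Suppose that $q\in Z$, $a\in\tilde G$, $w\in W_q$ and $k$ satisfy
$$\Lambda:=\sqrt k\,r(q)\ge\Lambda_0,\qquad|w|\le\Lambda^{1/4},$$
and set $p=a\cdot\kappa_q(w/\sqrt k)$. Then, for every $N\ge1$,
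\begin{multline}\label{eqn:main}
\nu_{k,\omega}(p)=\dim(V_\omega)\,
\frac{2^{d/2}\,k^{n-d/2}}{\vol(G\cdot q)}\,
\big\|a\cdot\e_q(w/\sqrt k)\big\|^{2k}\,F_{q,k}(a,w)\\
\times\Big(1+\sum_{l=1}^{N-1}c_l\,\Lambda^{-l}+R_N\Big),
\end{multline}
where $|R_N|\le C_N(1+|w|)^{3N}\Lambda^{-N}$.
\end{thm}

The constants are independent of $q$ and of $a$, although $\tilde G$
is not compact and $F_{q,k}$ may vanish. For fixed $q$, $a=1$ and
bounded $w$, the leading term is the one found in \cite{gal}. Our
second theorem says that no point of $M$ is left out.

\begin{thm}\label{thm:2}
There exists $\delta>0$, depending only on the action, such that for
all large $k$ every $p\in M^{ss}$ can be written as
$p=a\cdot\kappa_q(w/\sqrt k)$ with $q\in Z$, $a\in\tilde G$,
$w\in W_q$ and
$$\Lambda=\sqrt k\,r(q)\ge k^\delta,\qquad|w|\le\Lambda^{1/4}.$$
Hence (\ref{eqn:main}) holds on all of $M^{ss}$, with
$R_N=O(k^{-N\delta/4})$ uniformly. On $M\setminus M^{ss}$ the function
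$\nu_{k,\omega}$ vanishes identically for all large $k$.
\end{thm}

The triple $(q,a,w)$ depends on $k$ as well as on $p$. Taking $a=1$
and $w=0$ in Theorem \ref{thm:1} gives the following.

\begin{cor}\label{cor:1}
Uniformly over all $q\in Z$ and $k$ with $k\,r(q)^2\ge\Lambda_0^2$,
\begin{multline*}
\nu_{k,\omega}(q)=\dim(V_\omega)\,
\dim\mathrm{Hom}_{G_q}\big(V_\omega,L_q^{\otimes k}\big)\,
\frac{2^{d/2}\,k^{n-d/2}}{\vol(G\cdot q)}\\
\times\Big(1+\sum_{l=1}^{N-1}\frac{c_{2l}}{(k\,r(q)^2)^{l}}
+O\big((k\,r(q)^2)^{-N}\big)\Big).
\end{multline*}
\end{cor}

If $G$ acts freely on $Z$, then $r$ is bounded below, and this is the
expansion of \cite[Theorem 1]{p1}.

Let us next keep $p\in M^{ss}$ fixed. For a unit vector $x\in L_p$,
set
$$\Theta(p)=\sup_{a\in\tilde G}\,\log\|a\cdot x\|^2.$$
Up to sign, this is the stability function studied in \cite{bgw}. It
is finite and nonnegative, and it vanishes exactly on $Z$. The
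\emph{null cone} of $W_q$ is the common zero locus of the
$G_q$-invariant holomorphic polynomials without constant term. Let
$F_{q,k}^{(j)}$ be the contribution to $F_{q,k}$ of the covariants
that are homogeneous of degree $j$.

\begin{thm}\label{thm:3}
Let $p\in M^{ss}$ and $q\in Z\cap\overline{\tilde G\cdot p}$. Then
$p=a\cdot\kappa_q(w)$ for some $a\in\tilde G$ and some $w$ in the null
cone of $W_q$. Let $k$ vary in a fixed class modulo $\ell$. If all
homogeneous covariants vanish at $w$, then $\nu_{k,\omega}(p)=0$ for
every such $k$. Otherwise there is a largest degree $m$ of a
homogeneous covariant that does not vanish at $w$, and
$$\nu_{k,\omega}(p)\sim e^{-k\Theta(p)}\,k^{\,n-d/2+m}
\sum_{l\ge0}a_l\,k^{-l},$$
where
$$a_0=\frac{2^{d/2}\dim(V_\omega)}{\vol(G\cdot q)}\,
F^{(m)}_{q,k}(a,w)>0.$$
\end{thm}

For $p\in\tilde G\cdot Z$ one may take $w=0$, so that $m=0$. The
additional power $k^m$ thus occurs only on orbits that are not closed
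in $M^{ss}$, and there are none when $0$ is a regular value.

For the trivial representation, the uniformity in Theorem
\ref{thm:1} gives the order of magnitude everywhere in closed form.
Let $\lambda_1(q)\ge\cdots\ge\lambda_{\dim G}(q)\ge0$ be the singular
values of the map $\mathfrak g\to T_qM$, $\xi\mapsto\xi_M(q)$.

\begin{thm}\label{thm:4}
There exists $C$ such that, for all large $k$ divisible by $\ell$, all
$p\in M^{ss}$ and all $q\in Z\cap\overline{\tilde G\cdot p}$,
$$\frac1C\ \le\ \nu_{k,0}(p)\;k^{-n}\,e^{k\Theta(p)}
\prod_{j=1}^{\dim G}\big(1+\sqrt k\,\lambda_j(q)\big)\ \le\ C.$$
\end{thm}

To illustrate this, let $V$ be a finite dimensional unitary
representation of $G$. Let $\Pi_k$ be the orthogonal projector of
$V^{\otimes k}$ onto its invariants, and put
$\mathrm{cap}(v)=\inf_{a\in\tilde G}\|a\cdot v\|$. By \cite{zh} and
\cite{fw}, $\limsup_k\|\Pi_kv^{\otimes k}\|^{1/k}=\mathrm{cap}(v)$.
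Franks and Walter \cite{fw} also note that
$\|\Pi_kv^{\otimes k}\|\le\mathrm{cap}(v)^k$, and they find the
polynomial correction for each fixed $v$. Theorem \ref{thm:4} gives a
lower bound that is uniform in $v$.

\begin{cor}\label{cor:2}
There exist $c>0$ and $\ell\ge 1$, depending only on the
representation, such that for all large $k$ divisible by $\ell$ and
all $v\in V$,
$$\|\Pi_kv^{\otimes k}\|^2\ge c\,k^{-\dim(G)/2}\,\mathrm{cap}(v)^{2k}.$$
\end{cor}

\begin{exmp}
Let $S^1$ act on $(\mathbb P^2,\mathcal O(1))$ so that the sections
$z_0,z_1,z_2$ have weights $0,1,-1$. The scaling limit at $[1:0:0]$ is
computed for $\omega=0$ in \cite{gal}. For $\omega\ge0$,
$$\nu_{k,\omega}([1:z_1:z_2])=
\frac{(k+2)!}{(1+|z_1|^2+|z_2|^2)^{k}}\sum_b
\frac{|z_1|^{2b+2\omega}\,|z_2|^{2b}}{b!\,(b+\omega)!\,(k-2b-\omega)!}.$$
At $[1:z_1:0]$, with $z_1\neq0$, this is asymptotic to
$(1+|z_1|^2)^{-k}k^{2+\omega}|z_1|^{2\omega}/\omega!$. Thus $m=\omega$
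in Theorem \ref{thm:3}, and the power of $k$ does depend on the
representation.

Now take $q=[1:x:x]\in Z$ with $x>0$ small, so that $r(q)$ is
comparable to $x$. Let $k\to\infty$ with $\tau=2kx^2$ fixed. The ratio
of $\nu_{k,\omega}(q)$ to the leading term in Corollary \ref{cor:1}
tends to
$$\sqrt{2\pi\tau}\,e^{-\tau}I_\omega(\tau)
=1-\frac{4\omega^2-1}{8\tau}+O(\tau^{-2}),$$
where $I_\omega$ is the modified Bessel function. The relative error
$O\big(1/(k\,r(q)^2)\big)$ is therefore sharp.
\end{exmp}

\bigskip

As in \cite{p1}, \cite{p2} and \cite{gal}, we start by averaging the
full Szeg\"o kernel over $G$ in charts adapted to the stabilizer.
Three further steps are needed. Magnifying the chart by $1/r(q)$ makes
the averaging uniform in $q$. An inequality for covariants (Lemma
\ref{lem:relative}) turns additive errors into relative ones. Finally,
a choice of scale along a chain of stabilizers provides a good center
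$q$ for each $p$ and $k$. The last step rests on the local normal form
as given in \cite{sl}. Descent through orbit types is also the method
of Ramacher's work on equivariant spectral functions of elliptic
operators \cite{ram}. The weight $\omega$ is fixed throughout, and no
uniformity in $\omega$ is claimed.

\section{Proof of Theorem \ref{thm:1}}

\noindent The constants $C,c>0$, and those implied by $O(\cdot)$, may
depend on $\omega$ and on the order of an expansion. They never depend
on $q$, $k$, $a$ or $w$. A function depending on $q$ is called
\emph{uniformly smooth} if each of its derivatives is bounded
independently of $q$, on a ball whose radius is independent of $q$. We
mostly omit the index $q$, and write
$$K=G_q,\qquad r=r(q),\qquad \epsilon=1/\Lambda,
\qquad\text{so that}\quad r\epsilon=k^{-1/2}.$$

Let $\mathfrak m$ be the orthocomplement of $\mathfrak k$ in
$\mathfrak g$, and let $U=T_q(G\cdot q)$. The orbit is isotropic, so
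$U$ is perpendicular to $iU$. Setting $U^c=U\oplus iU$, we have
$T_qM=U^c\oplus W$.

Up to conjugacy, only finitely many groups $K$ occur. For each of them
the fixed locus $M^K$ has finitely many components, and along each
component the isomorphism class of the $K$-module
$T_qM\cong(\mathfrak m\otimes\mathbb C)\oplus W$ is constant. Hence
\begin{equation}\label{eqn:finite}
\text{the triples $(K,\,W,\,\alpha^k\rho|_K)$ fall into finitely many
isomorphism classes.}
\end{equation}

Let us construct the charts and frames (\ref{eqn:chart}). Start from a
fixed finite atlas of $M$ trivializing $L$. An affine change of
coordinates gives a chart $\zeta$ from the geodesic ball $B(q,c)$ to
$T_qM$, with $\zeta(q)=0$ and $d_q\zeta=\mathrm{id}$. Multiplying the
given frame by the exponential of a holomorphic polynomial of degree
at most two, we get a frame $\e'$ with
$-\log\|\e'\|^2=\pi\,\dist_M(q,\cdot)^2+O(\dist_M(q,\cdot)^3)$. Now
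form the averages
$$\int_Kh^{-1}\zeta(hy)\,dh,\qquad
\int_K\alpha(h)^{-1}\,h\cdot\e'(h^{-1}y)\,dh.$$
In the second integral, the ratio of the integrand to $\e'(y)$ is
holomorphic, equals $1$ at $q$, and has modulus $1$ to second order
there. It therefore equals $1$ to second order. Both averages are
holomorphic and bounded on $B(q,c)$, independently of $q$. By the
Cauchy estimates and the inverse function theorem, they define
$\kappa^{-1}$ and $\e$ on a ball of fixed radius, with uniformly
smooth transition functions to and from the atlas.

Let $\{\sigma_j\}$ be an orthonormal basis of
$(H^0(M,L^{\otimes k})\otimes E)^G$. By Schur orthogonality,
$\nu_{k,\omega}=\dim(V_\omega)\sum_j\|\sigma_j\|^2$. For small
$z\in W$ write $\sigma_j(\kappa(z))=\e(z)^{\otimes k}\otimes f_j(z)$.
Each $f_j$ is a covariant, by (\ref{eqn:chart}). Set
$$\gamma_k=\frac{2^{d/2}k^{n-d/2}}{\vol(G\cdot q)},\qquad
\K(u,v)=\frac1{\gamma_k}\sum_jf_j\Big(\frac u{\sqrt k}\Big)
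f_j\Big(\frac v{\sqrt k}\Big)^*\in\mathrm{End}(E).$$
The $\sigma_j$ are $\tilde G$-invariant. At
$p=a\cdot\kappa(w/\sqrt k)$ we therefore have the exact formula
\begin{equation}\label{eqn:exact}
\nu_{k,\omega}(p)=\dim(V_\omega)\,\gamma_k\,
\|a\cdot\e(w/\sqrt k)\|^{2k}\,\tr\big(\rho(a)\K(w,w)\rho(a)^*\big).
\end{equation}

Call a continuous $\mathrm{End}(E)$-valued kernel $\mathcal R(u,v)$
\emph{covariant} if the maps $u\mapsto\mathcal R(u,v)x$ and
$v\mapsto\mathcal R(u,v)^*x$ are covariants for every $x\in E$. The
kernel $\K$ is covariant. So is the reproducing kernel of the
covariants in Fock space,
$$\K_0(u,v)=\int_K\alpha(h)^k\rho(h)\,e^{\pi\langle h^{-1}u,v\rangle}\,dh,$$
and $F_{q,k}(a,w)=\tr(\rho(a)\K_0(w,w)\rho(a)^*)$. We shall write
$$[\mathcal R](u,v)=\|\mathcal R(u,v)\|\,e^{-\pi(|u|^2+|v|^2)/2}.$$
Our first goal is an expansion with additive remainder, uniform in
$q$.

\begin{prop}\label{prop:additive}
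There are covariant kernels $\K_l$ on $W\times W$, $l\ge1$, depending
on $k$ only modulo $\ell$ and Hermitian on the diagonal, such that
$\K_l(-u,-v)=(-1)^l\K_l(u,v)$ and
\begin{equation}\label{eqn:Kl}
[\K_l](u,v)\le C\,(1+|u|+|v|)^{3l}\int_Ke^{-\pi|u-hv|^2/2}\,dh.
\end{equation}
Moreover, fix $A\ge1$ and put $R=2A\Lambda^{1/4}$. If $\Lambda$ exceeds
a constant depending on $A$, then for all $N$ and $|u|,|v|\le R$,
\begin{equation}\label{eqn:additive}
\Big[\K-\sum_{l=0}^{N-1}\Lambda^{-l}\K_l\Big](u,v)=O(\Lambda^{-N/4}).
\end{equation}
\end{prop}

The proof requires two lemmas. For $t\in U^c$, let
$\xi(t)\in\mathfrak m\otimes\mathbb C$ be determined by
$\xi(t)_M(q)=rt$. The definition of $r$ gives $|\xi_M(q)|\ge r|\xi|$
for $\xi\in\mathfrak m$, whence
\begin{equation}\label{eqn:xi}
|\xi(t)|\le|t|.
\end{equation}

\begin{lem}\label{lem:flow}
There are uniformly smooth holomorphic maps $\Gamma(t,z)\in T_qM$ and
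$\theta(t,z)\in\mathbb C$, defined for $t\in U^c$ and $z\in T_qM$ of
norm less than $c$, such that
$$\exp(\xi(t))\cdot\e(rz)=e^{-r^2\theta(t,z)}\,\e\big(r\Gamma(t,z)\big).$$
They satisfy $\Gamma(t,z)=z+t+O\big(|t|(|t|+|z|)\big)$ and, for
$t\in U$,
$$\theta(t,z)=-\pi\langle z,t\rangle-\frac\pi2|t|^2
+O\big(|t|(|t|+|z|)^2\big).$$
\end{lem}

\begin{proof}
In our chart and frame, $\xi\in\mathfrak g\otimes\mathbb C$ acts
through a holomorphic vector field $X_\xi$ and a holomorphic function
$\beta_\xi$. Namely, if $z(s)$ is an integral curve of $X_\xi$, then
$$\exp(\xi)\cdot\e(z(0))=
\exp\Big(-\int_0^1\beta_\xi(z(s))\,ds\Big)\,\e(z(1)).$$
Both $X_\xi$ and $\beta_\xi$ are complex linear in $\xi$ and uniformly
smooth.

Let $\xi$ be real. Its generator on $L$ is horizontal over $q$,
because $\Phi(q)=0$. Also $\nabla\e$ vanishes at $q$. Hence
$\beta_\xi(0)=0$. Invariance of the metric gives
$2\,\mathrm{Re}\,\beta_\xi=-X_\xi\varphi$. Comparing linear terms, we
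obtain
$$\beta_\xi(z)=-\pi\langle z,X_\xi(0)\rangle+O(|\xi||z|^2).$$
Let $\bar t$ denote the conjugate of $t\in U^c$ with respect to $U$.
By linearity and (\ref{eqn:xi}),
\begin{align*}
r^{-1}X_{\xi(t)}(rz)&=t+O(|t||z|),\\
r^{-2}\beta_{\xi(t)}(rz)&=-\pi\langle z,\bar t\,\rangle+O(|t||z|^2).
\end{align*}
Define $\Gamma$ as the time one flow of the first expression, and
$\theta$ as the integral of the second along that flow. At time
$s\in[0,1]$ the flow is $z+st+O(|t|(|t|+|z|))$, and the two estimates
follow. Being holomorphic and bounded, $\Gamma$ and $\theta$ are
uniformly smooth on a smaller ball.
\end{proof}

For $0<s\le c\Lambda$ consider the following neighbourhood of $K$ in
$G$:
$$D(s)=\{h\exp(-\xi(\epsilon t)):\ h\in K,\ t\in U,\ |t|\le s\}.$$
By (\ref{eqn:finite}) and (\ref{eqn:xi}) it lies in a tubular
neighbourhood of $K$ of fixed radius, so $(h,t)$ are coordinates on
it. We have
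\begin{equation}\label{eqn:vol}
\vol(G\cdot q)=\vol(G/K)\,\lambda_1(q)\cdots\lambda_d(q),
\end{equation}
and $\xi(\epsilon t)_M(q)=t/\sqrt k$. The Haar measure on $D(s)$ is
therefore
\begin{equation}\label{eqn:haar}
dg=\frac{k^{-d/2}}{\vol(G\cdot q)}\,J(\epsilon t)\,dt\,dh,
\end{equation}
where $J$ is uniformly smooth and $J(0)=1$. Put
$\Delta(g)=\sqrt k\,\dist_M(g\cdot q,q)$, and note that
$\Delta(g^{-1})=\Delta(g)$.

\begin{lem}\label{lem:volume}
Let $\Lambda$ be large. Then $\{\Delta\le s/2\}\subseteq D(s)$ for
$s\le c\Lambda$. For every $s\ge1$, the set $\{\Delta\le s\}$ has Haar
measure at most $Cs^{2n}k^{-n}\gamma_k$.
\end{lem}

\begin{proof}
If $\Delta(g)\le s/2$, then $\dist_G(g^{-1},K)\le\epsilon s/2\le c$.
So $g^{-1}=\exp(\xi)h^{-1}$ with $h\in K$, $\xi\in\mathfrak m$ and
$|\xi|\le c$. Since $X_\xi(z)=X_\xi(0)+O(|\xi||z|)$, the point
$\exp(\xi)\cdot q$ has coordinate $X_\xi(0)+O(|\xi||X_\xi(0)|)$. For
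small $c$ this yields
$|\xi_M(q)|\le2\,\dist_M(g^{-1}q,q)\le s/\sqrt k$, that is,
$g\in D(s)$.

In particular, $\{\Delta\le1\}$ has measure $O(k^{-n}\gamma_k)$ by
(\ref{eqn:haar}). The ball $B(q,s/\sqrt k)$ is covered by $O(s^{2n})$
balls of radius $1/(2\sqrt k)$. The inverse image of each of these
under $g\mapsto g\cdot q$ lies in a translate of $\{\Delta\le1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:additive}]
Let $P_k(y,y')$ be the kernel of the orthogonal projector onto
$H^0(M,L^{\otimes k})$. We use two known facts. First, by \cite{mm},
for large $k$,
\begin{equation}\label{eqn:decay}
\|P_k(y,y')\|\le Ck^ne^{-c\sqrt k\,\dist_M(y,y')}.
\end{equation}
Second, by \cite[Theorem 3.1]{bbs}, a semiclassical form of the
parametrix of \cite{bs}, the local expression $p_k$ of $P_k$ satisfies,
near the diagonal,
\begin{equation}\label{eqn:bbs}
p_k(z,z')=k^ne^{k\psi(z,z')}\sum_{j<N}b_j(z,z')\,k^{-j}
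+O\big(k^{n-N}e^{k(\varphi(z)+\varphi(z'))/2}\big).
\end{equation}
Here the $b_j$ are smooth and $b_0(z,z)=1$. The function $\psi$ is
smooth, $\psi(z,z)=\varphi(z)$, and $\bar\partial_z\psi$,
$\partial_{z'}\psi$ vanish to infinite order on the diagonal. We apply
(\ref{eqn:bbs}) in the fixed atlas and pass to $(\kappa,\e)$. The
change of frame adds to $\psi$ a term $\chi(z)+\overline{\chi(z')}$,
with $\chi$ holomorphic and uniformly smooth. Thus (\ref{eqn:bbs})
holds uniformly in $q$, with uniformly smooth $\psi$ and $b_j$. By
(\ref{eqn:chart}),
$$\psi(z,z')=\pi\langle z,z'\rangle+O\big((|z|+|z'|)^3\big).$$

Put $y=\kappa(u/\sqrt k)$ and $y'=\kappa(v/\sqrt k)$. Then
$\gamma_k\K(u,v)$ is the expression in the frame $\e$ of
\begin{equation}\label{eqn:average}
\int_G\big(g\cdot P_k(g^{-1}y,y')\big)\otimes\rho(g)\,dg,
\end{equation}
where $g$ acts on the first factor of $P_k$. Since $R^3=O(\sqrt k)$,
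we have $k\varphi(u/\sqrt k)=\pi|u|^2+O(1)$, and likewise for $v$. So
an error of pointwise norm $\gamma_k\mu$ in (\ref{eqn:average})
produces an error $\mathcal R$ in $\K$ with $[\mathcal R]=O(\mu)$.

Suppose $g\notin D(16R)$. Then $\Delta(g)>8R$ by Lemma
\ref{lem:volume}, and hence
$$\sqrt k\,\dist_M(g^{-1}y,y')\ge\Delta(g)-4R\ge\Delta(g)/2.$$
Apply (\ref{eqn:decay}) and the measure bound of Lemma
\ref{lem:volume} on each set $\{j<\Delta\le j+1\}$. This shows that
$G\setminus D(16R)$ contributes $O(\gamma_ke^{-cR})$ to
(\ref{eqn:average}). On $D(16R)$, the remainder in (\ref{eqn:bbs})
contributes $O(\gamma_kR^dk^{-N})$, by (\ref{eqn:haar}). Recall here
that $k\ge\Lambda^2$.

For $t\in U$ and $z,z'\in W$, define the phase
$$S(t,z,z')=\theta(t,z)+r^{-2}\psi\big(r\Gamma(t,z),rz'\big).$$
The function $r^{-2}\psi(r\,\cdot,r\,\cdot)$ is uniformly smooth,
because $r\le1$ and both $\psi$ and $d\psi$ vanish at the origin. By
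Lemma \ref{lem:flow}, and since $W\perp U^c$,
$$S(t,z,z')=\pi\langle z,z'\rangle-\frac\pi2|t|^2+S_3(t,z,z'),$$
where $S_3$ is uniformly smooth and vanishes to third order at the
origin. The amplitudes
$$B_j(t,z,z')=r^{2j}\,J(t)\,b_j\big(r\Gamma(t,z),rz'\big)\,
\rho\big(\exp(-\xi(t))\big)$$
are uniformly smooth as well, and $B_0(0)=\mathrm{id}$.

For $g=h\exp(-\xi(\epsilon t))$, Lemma \ref{lem:flow} and
(\ref{eqn:chart}) give
$$g^{-1}y=\kappa(r\Gamma),\qquad
g\cdot\e(r\Gamma)=\alpha(h)\,e^{r^2\theta}\,\e(u/\sqrt k),$$
with $\Gamma$ and $\theta$ evaluated at
$(\epsilon t,\epsilon h^{-1}u)$. Also $kr^2=\epsilon^{-2}$. Up to the
errors just estimated, $\K(u,v)$ therefore equals
\begin{equation}\label{eqn:gauss}
2^{-d/2}\int_K\alpha(h)^k\rho(h)\,e^{\pi\langle h^{-1}u,v\rangle}
\int_{|t|\le16R}e^{-\pi|t|^2/2}\,H(\epsilon;t,h^{-1}u,v)\,dt\,dh,
\end{equation}
where, for $x\in U\times W\times W$,
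$$H(\epsilon;x)=e^{\epsilon^{-2}S_3(\epsilon x)}
\sum_{j<N}\epsilon^{2j}B_j(\epsilon x).$$
In real coordinates,
$\epsilon^{-2}S_3(\epsilon x)=\epsilon\sum_{|I|=3}x^IS_I(\epsilon x)$
with uniformly smooth $S_I$. On the domain of integration
$\epsilon(1+|x|)^3=O(\Lambda^{-1/4})$. Taylor's formula in $\epsilon$
thus gives
$$H(\epsilon;x)=\sum_{l<N}\epsilon^lH_l(x)
+O\big(\epsilon^N(1+|x|)^{3N}\big).$$
Here $H_0=\mathrm{id}$, and $H_l$ is a polynomial of degree at most
$3l$. Its coefficients are uniformly bounded and do not depend on $k$
or $N$. It has the parity of $l$, because
$H(-\epsilon;-x)=H(\epsilon;x)$.

Define $\K_l$ by (\ref{eqn:gauss}), with $H_l$ in place of $H$ and
with $t$ ranging over all of $U$. For $l=0$ this agrees with the
earlier definition, since $\int_Ue^{-\pi|t|^2/2}dt=2^{d/2}$. The
parity of $\K_l$ is clear, and (\ref{eqn:Kl}) follows from
$$\big|e^{\pi\langle h^{-1}u,v\rangle}\big|\,
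e^{-\pi(|u|^2+|v|^2)/2}=e^{-\pi|u-hv|^2/2}.$$
Extending the range of $t$ costs $O(e^{-R^2})$, and the Taylor
remainder costs $O(\Lambda^{-N/4})$. This proves (\ref{eqn:additive})
for large $N$. It follows for all $N$ by (\ref{eqn:Kl}).

Finally, fix $q$ and let $k\to\infty$ in a class modulo $\ell$. By
(\ref{eqn:additive}) with large $N$, the kernel $\K_l$ is the locally
uniform limit of $\Lambda^l(\K-\sum_{i<l}\Lambda^{-i}\K_i)$. By
induction on $l$, it is covariant and Hermitian on the diagonal.
\end{proof}

The estimate (\ref{eqn:additive}) cannot be inserted directly into
(\ref{eqn:exact}). The matrix $\K_0(w,w)$ may be nearly singular, and
$\rho(a)$ may magnify exactly the directions in which it is small. The
next lemma shows that every covariant kernel is small in those
directions. Let $B_R\subseteq W$ be the closed ball of radius $R$
about the origin.

\begin{lem}\label{lem:relative}
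There are constants $A\ge 1$ and $C$ with the following property. Let
$w\in W$ and $R\ge A(1+|w|)$. Let $\mathcal R$ be a covariant kernel on
$B_R\times B_R$ such that
$$\sup_u\int_{B_R}[\mathcal R](u,v)\,dv\le\mu,\qquad
\sup_v\int_{B_R}[\mathcal R](u,v)\,du\le\mu.$$
Then, for every $T\in\mathrm{End}(E)$,
$$\big|\tr\big(T\mathcal R(w,w)T^*\big)\big|\le
C\mu\,\tr\big(T\K_0(w,w)T^*\big).$$
\end{lem}

\begin{proof}
By (\ref{eqn:finite}) we may fix the triple $(K,W,\alpha^k\rho|_K)$.
Let $\eta$ be a linear functional on $E$, and put
$Q=(\eta\,\K_0(w,w)\,\eta^*)^{1/2}$. Write
$\|f\|_R^2=\int_{B_R}\|f\|^2e^{-\pi|z|^2}dz$, and let
$\|f\|_{\mathcal F}$ be the same norm taken over all of $W$. The
reproducing property gives
\begin{equation}\label{eqn:repr}
|\eta f(w)|\le Q\,\|f\|_{\mathcal F}
\end{equation}
for every polynomial covariant $f$. We claim that
\begin{equation}\label{eqn:local}
|\eta f(w)|\le CQ\,\|f\|_R
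\end{equation}
for every covariant $f$ defined on the interior of $B_R$.

By Hilbert's finiteness theorem, the polynomial covariants are
generated over $\mathbb C[W]^K$ by finitely many homogeneous ones,
$\phi_1,\ldots,\phi_b$. By Cartan's Theorem B, the image of
$$\mathcal O(W)^b\to\mathcal O(W)\otimes E,\qquad
(u_i)\mapsto\sum_iu_i\phi_i,$$
is the space of global sections of a coherent subsheaf. It is
therefore closed for locally uniform convergence
\cite[Chapter VIII]{gr}. The open mapping theorem for Fr\'echet spaces
now provides $R_0$ and $C$ such that every $f$ in the image can be
written as $\sum u_i\phi_i$ with
$\sup_{B_1}|u_i|\le C\sup_{B_{R_0}}\|f\|$.

Suppose $f$ is a homogeneous covariant of degree $j$. We may replace
$u_i$ by its homogeneous part of degree $j-\deg\phi_i$, which does not
increase its supremum on $B_1$. Applying (\ref{eqn:repr}) to the
$\phi_i$, we obtain
\begin{equation}\label{eqn:division}
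|\eta f(w)|\le CQ\,(1+|w|)^j\sup_{B_{R_0}}\|f\|,
\end{equation}
with $C$ independent of $j$.

Take $A=\max\{n+2,\,4e^{\pi/2}R_0\}$. Let $f=\sum_jf^{(j)}$ be the
homogeneous expansion of a covariant with $\|f\|_R<\infty$. The
$f^{(j)}$ are covariants, and they are mutually orthogonal for both
norms. We treat low and high degrees separately.

Let $j\le R^2$. For the probability measure proportional to
$\|f^{(j)}\|^2e^{-\pi|z|^2}dz$, the function $\pi|z|^2$ has mean
$j+\dim W\le2R^2$. By Markov's inequality, $B_R$ has measure at least
$1-2/\pi>1/3$. Hence $\|f^{(j)}\|_{\mathcal F}^2\le3\|f^{(j)}\|_R^2$,
and (\ref{eqn:repr}) gives
$$\Big|\eta\sum_{j\le R^2}f^{(j)}(w)\Big|\le\sqrt3\,Q\,\|f\|_R.$$

Let $j>R^2$. Then $\int_{B_R}\|f^{(j)}\|^2dz\le e^{\pi j}\|f\|_R^2$.
The mean value inequality on unit balls gives
$\sup_{B_{R/2}}\|f^{(j)}\|\le Ce^{\pi j/2}\|f\|_R$. By homogeneity and
(\ref{eqn:division}),
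$$|\eta f^{(j)}(w)|\le
CQ\Big(\frac{2e^{\pi/2}R_0(1+|w|)}R\Big)^j\|f\|_R
\le2^{-j}\,CQ\,\|f\|_R.$$
Summing over $j$ proves (\ref{eqn:local}).

By (\ref{eqn:local}) and the Riesz theorem, there is a covariant
$\phi$ with $\|\phi\|_R\le CQ$ such that
$\eta f(w)=\int_{B_R}\phi(u)^*f(u)\,e^{-\pi|u|^2}du$ for all covariants
of finite norm. Applying this in each variable of $\mathcal R$, we find
$$\eta\,\mathcal R(w,w)\,\eta^*=\int_{B_R}\int_{B_R}
\phi(u)^*\,\mathcal R(u,v)\,\phi(v)\,e^{-\pi|u|^2-\pi|v|^2}\,du\,dv.$$
By Schur's test, the modulus of the right hand side is at most
$\mu\|\phi\|_R^2\le C\mu Q^2$. It remains to sum over the rows $\eta$
of $T$.
\end{proof}

We can now complete the proof of Theorem \ref{thm:1}. Let $A$ be as in
Lemma \ref{lem:relative}, and let $\Lambda_0\ge1$ be the corresponding
threshold in Proposition \ref{prop:additive}. Define
$$c_l=\frac{\tr\big(\rho(a)\K_l(w,w)\rho(a)^*\big)}{F_{q,k}(a,w)},$$
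with $c_l=0$ if the denominator vanishes. Apply Lemma
\ref{lem:relative} to $\K_l$, with $R=A(1+|w|)$ and $T=\rho(a)$. By
(\ref{eqn:Kl}) we may take $\mu=C(1+|w|)^{3l}$. So the numerator
vanishes whenever the denominator does, and
$|c_l|\le C_l(1+|w|)^{3l}$. The reality and parity of $c_l$ follow
from Proposition \ref{prop:additive}.

Given $N$, put $N'=4N+2n$. Apply Lemma \ref{lem:relative} to the
covariant kernel $\K-\sum_{l<N'}\Lambda^{-l}\K_l$, with
$R=2A\Lambda^{1/4}$. By (\ref{eqn:additive}) we may take
$\mu=O(R^{2n}\Lambda^{-N'/4})=O(\Lambda^{-N})$. Therefore
$$\tr\big(\rho(a)\K(w,w)\rho(a)^*\big)=F_{q,k}(a,w)
\Big(1+\sum_{l=1}^{N'-1}c_l\Lambda^{-l}+O(\Lambda^{-N})\Big).$$
Since $(1+|w|)^3\le8\Lambda$, the terms with $l\ge N$ are
$O\big((1+|w|)^{3N}\Lambda^{-N}\big)$. Together with
(\ref{eqn:exact}), this is (\ref{eqn:main}).\qed

\section{Proof of Theorem \ref{thm:2}}

\noindent The main point is that $r(q)$ can be small only if a more
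singular point of $Z$ lies within distance $O(r(q))$.

\begin{lem}\label{lem:deeper}
There exist $r_0\in(0,1)$ and $C$ with the following property. For
every $q\in Z$ with $r(q)<r_0$, there is $q'\in Z$ such that
$G_q\subsetneq G_{q'}$ and $\dist_M(q,q')\le C\,r(q)$.
\end{lem}

\begin{proof}
We prove a more general local statement. Let $H\subseteq G$ be a
closed subgroup. Let $Y$ be a connected Hamiltonian $H$-manifold with
an invariant Riemannian metric, and let $Z_Y$ be the zero locus of its
moment map. Consider the $H$-invariant function
$$r_H(y)=\inf_{g\in H\setminus H_y}
\frac{\dist_Y(g\cdot y,y)}{\dist_G(g,H_y)}\in(0,+\infty].$$
We claim that every $x\in Z_Y$ has a neighbourhood $O$ and a constant
$C$ such that, whenever $y\in O\cap Z_Y$ and $r_H(y)<1/C$, there is
$y'\in Z_Y$ with $H_y\subsetneq H_{y'}$ and
$\dist_Y(y,y')\le C\,r_H(y)$. The lemma follows from the claim, because
$Z$ is compact and $r=\min\{1,r_G\}$. In the rest of this proof the
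constants may depend on $x$.

Descending chains of closed subgroups of $G$ are finite. We may
therefore argue by induction on $K=H_x$, and assume the claim whenever
the stabilizer is a proper subgroup of $K$.

By the local normal form \cite[\S2]{sl}, an invariant neighbourhood of
$x$ is equivariantly diffeomorphic to a neighbourhood of the zero
section in $H\times_K\big((\mathfrak h/\mathfrak k)^*\times W\big)$.
Here $W$ is a unitary $K$-module, with quadratic moment map $\Phi_W$,
and $Z_Y$ corresponds to $H\times_K(\{0\}\times\Phi_W^{-1}(0))$. By
invariance we may assume $y=[1,0,w]$, with $w$ small and
$\Phi_W(w)=0$. Then $H_y=K_w$.

Let us first show that
\begin{equation}\label{eqn:slice}
r_H(y)\ge c\,\min\{1,r_K(w)\}.
\end{equation}
Given $g\in H$, choose $h\in K$ closest to $g$. The projection of the
model to $H/K\subseteq G/K$ is Lipschitz on compact sets, so
$\dist_G(g,h)\le C\,\dist_Y(gy,y)$. Consequently
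$$|hw-w|\le C\,\dist_Y(hy,y)\le C'\,\dist_Y(gy,y).$$
Now (\ref{eqn:slice}) follows from
$$\dist_G(g,K_w)\le\dist_G(g,h)+|hw-w|/r_K(w).$$

Suppose $r_H(y)<c$. Then $r_K(w)\le r_H(y)/c<1$. Write $w=w_0+w_1$,
with $w_0\in W^K$ and $w_1\in W_1=(W^K)^\perp$. Since $r_K(w)$ is
finite, $w_1\ne0$. The vector $u=w_1/|w_1|$ satisfies $K_u=K_w$,
$\Phi_W(u)=0$ and $r_K(w)=|w_1|\,r_K(u)$.

The unit vectors of $W_1\cap\Phi_W^{-1}(0)$ form a compact set, and
their stabilizers are proper subgroups of $K$. Apply the inductive
hypothesis to the $K$-manifold $W_1$, and let $C_*$ be a constant
valid on this whole compact set. If $r_K(u)<1/C_*$, we obtain
$u'\in W_1\cap\Phi_W^{-1}(0)$ with
$$K_u\subsetneq K_{u'},\qquad|u-u'|\le\min\{1,C_*\,r_K(u)\}.$$
If $r_K(u)\ge1/C_*$, the same holds with $u'=0$. Put
$w'=w_0+|w_1|u'$. Then $\Phi_W(w')=0$, $K_{w'}=K_{u'}$, $|w'|\le2|w|$
and $|w-w'|\le C_*\,r_K(w)$. The point $y'=[1,0,w']$ has the required
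properties.
\end{proof}

Let $n_0$ be the largest number of strict inclusions in a chain of
stabilizers of points of $Z$. It is finite, because there are finitely
many orbit types.

\begin{lem}\label{lem:cover}
There exists $T_*$ with the following property. Suppose that
$T\ge T_*$ and $T^{5^{n_0}}\le r_0\sqrt k$, and let $y\in M$ satisfy
$\dist_M(y,Z)\le k^{-1/2}$. Then there are $q\in Z$, $t\in U_q^c$,
$w\in W_q$ and $T'\in[T,T^{5^{n_0}}]$ such that
$\Lambda=\sqrt k\,r(q)\ge T'$ and
\begin{gather*}
y=\exp\big(\xi(t/\Lambda)\big)\cdot\kappa_q(w/\sqrt k),\\
\sqrt k\,\dist_M(y,q)+|t|+|w|\le(T')^{1/4}.
\end{gather*}
\end{lem}

\begin{proof}
Set $T_i=T^{5^i}$, and choose $q_0\in Z$ within distance $k^{-1/2}$ of
$y$. Having defined $q_i$, stop if $\sqrt k\,r(q_i)\ge T_i$. Otherwise,
as long as $i\le n_0$, we have $r(q_i)<r_0$. Lemma \ref{lem:deeper}
then gives $q_{i+1}\in Z$, with strictly larger stabilizer, such that
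$\sqrt k\,\dist_M(q_i,q_{i+1})\le CT_i$. By the definition of $n_0$,
the process stops at some $i\le n_0$. Put $q=q_i$ and $T'=T_i$. Then
$\Lambda\ge T'$ and
$$\sqrt k\,\dist_M(y,q)\le1+C\sum_{j<i}T_j\le C'(T')^{1/5}.$$

For large $T_*$ it follows that $y=\kappa_q(rx)$, where
$|x|\le C(T')^{1/5}/\Lambda$ is small. Regard the map $\Gamma$ of Lemma
\ref{lem:flow} as a function of $x'\in U^c\oplus W=T_qM$. Then
$\Gamma(x')=x'+O(|x'|^2)$, so $x'\mapsto x+x'-\Gamma(x')$ maps the ball
$\{|x'|\le2|x|\}$ to itself. By Brouwer's theorem, $\Gamma(x')=x$ for
some $x'$ in this ball. Write $\Lambda x'=t+w$, with $t\in U^c$ and
$w\in W$. This gives the stated expression for $y$. The left hand side
of the last inequality in the statement is $O((T')^{1/5})$, hence at
most $(T')^{1/4}$ when $T_*$ is large.
\end{proof}

Let $p\in M^{ss}$. Its $\tilde G$-orbit contains a point $y$ within
distance $k^{-1/2}$ of $Z$. Take $\delta=1/(3\cdot5^{n_0})$ and
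$T=k^\delta$. The hypotheses of Lemma \ref{lem:cover} hold for all
large $k$, independently of $p$. This gives the required expression
for $p$, and the bound on $R_N$ follows from Theorem \ref{thm:1}.

The last assertion is standard, and we recall its proof. Let $\sigma$
be an invariant section of $L^{\otimes k}$, $k\ge1$, with
$\sigma(p)\ne0$. Let $y$ be a point where $\|\sigma\|$ attains its
maximum on $\overline{\tilde G\cdot p}$. For $\xi\in\mathfrak g$, the
derivative of $\log\|\sigma(\exp(is\xi)\cdot y)\|$ at $s=0$ is a
nonzero multiple of $\langle\Phi(y),\xi\rangle$. Hence $y\in Z$, and
$p\in M^{ss}$. So invariant sections of positive degree vanish off
$M^{ss}$. By Hilbert's theorem,
$\bigoplus_k(H^0(M,L^{\otimes k})\otimes E)^G$ is a finitely generated
module over the ring of invariant sections. Once $k$ exceeds the
degrees of its generators, all its elements of degree $k$ vanish off
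$M^{ss}$.\qed

\section{Proof of Theorem \ref{thm:3}}

\noindent Let $\sigma$ be an invariant section of $L^{\otimes k}$, and
let $x\in L_p$ be a unit vector. Then
$\|\sigma(a\cdot p)\|=\|a\cdot x\|^k\|\sigma(p)\|$ for all
$a\in\tilde G$. We have just seen that the maximum of $\|\sigma\|$ on
$\overline{\tilde G\cdot p}$ is attained on $Z$, hence on $G\cdot q$.
By Corollary \ref{cor:1}, for large $k$ divisible by $\ell$ there is an
invariant section $\sigma_0$ with $\sigma_0(q)\neq0$. So $\Theta(p)$ is
finite, and we recover the classical identity
\begin{equation}\label{eqn:transport}
\|\sigma(p)\|^2=e^{-k\Theta(p)}\,\|\sigma(q)\|^2
\end{equation}
for every invariant section $\sigma$.

Next we find $w$. In a small ball about $0\in W$, let $Y$ be the set of
those $z$ for which $\kappa(z)\in\tilde G\cdot p$. The map
$(t,z)\mapsto\exp(\xi(t))\cdot\kappa(z)$ from $U^c\times W$ to $M$ is a
local biholomorphism at the origin, so $0\in\overline Y$. The orbit
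$\tilde G\cdot p$ is a locally closed subvariety. Thus
$Y=Y_1\setminus Y_2$, where $Y_1$ and $Y_2$ are closed analytic subsets
of the ball.

At points $z\in W$ near the origin, the vector fields of
$\mathfrak m\otimes\mathbb C$ span a complement of $W$, while those of
$\mathfrak k\otimes\mathbb C$ are tangent to $W$. Hence $Y$ is a
manifold with $T_zY=(\mathfrak k\otimes\mathbb C)\cdot z$, and
$K$-invariant polynomials are locally constant on $Y$. Choose an
irreducible component $Y'$ of $Y_1$ that passes through $0$ and is not
contained in $Y_2$. The set $Y'\setminus Y_2$ is connected and has $0$
in its closure. It therefore lies in the null cone, and we may take for
$w$ any of its points.

Write $p=a\cdot\kappa(w)$, with $w$ in the null cone. The local
expression of $\sigma_0$ on $W$ is a $K$-invariant holomorphic
function, so it takes the same value at $w$ and at $0$. Comparing with
(\ref{eqn:transport}), we get
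\begin{equation}\label{eqn:rate}
\|a\cdot\e(w)\|^2=e^{-\Theta(p)}.
\end{equation}

A homogeneous covariant whose degree exceeds those of the generators
$\phi_i$ vanishes on the null cone. If every homogeneous covariant
vanishes at $w$, then so does each local expression $f_j$ of \S1, and
$\nu_{k,\omega}(p)=0$. Otherwise $m$ is well defined, and the value of
$f_j$ at $w$ equals that of its Taylor polynomial of degree $m$.

Let $\K^{i,j}$ be the part of the Taylor series of $\K$ that has degree
$i$ in $u$ and degree $j$ in $\bar v$. By (\ref{eqn:exact}), applied to
$\sqrt k\,w$, and by (\ref{eqn:rate}),
$$\nu_{k,\omega}(p)=\dim(V_\omega)\,\gamma_k\,e^{-k\Theta(p)}
\sum_{i,j\le m}k^{(i+j)/2}\,
\tr\big(\rho(a)\K^{i,j}(w,w)\rho(a)^*\big).$$
Proposition \ref{prop:additive} and the Cauchy estimates on the unit
ball give
$$\K^{i,j}\sim\sum_{l\ge0}r^{-l}k^{-l/2}\,\K_l^{i,j}.$$
By parity, $\K_l^{i,j}=0$ unless $i+j-l$ is even. The sum over $i,j$
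therefore has an expansion in the integer powers $k^{(i+j-l)/2}$. The
highest of these is $k^m$, and it arises only from $i=j=m$, $l=0$. Its
coefficient is $F^{(m)}_{q,k}(a,w)$. This is positive by the choice of
$m$, since $\rho(a)$ is invertible.\qed

\section{Proof of Theorem \ref{thm:4}}

\noindent By (\ref{eqn:transport}) we have
$\nu_{k,0}(p)=e^{-k\Theta(p)}\nu_{k,0}(q)$. It is therefore enough to
estimate $\nu_{k,0}(y)$ for $y\in Z$. We write $\asymp$ for equality up
to factors bounded above and below, independently of $y$ and $k$.

Apply Lemma \ref{lem:cover} to $y$, this time with the constant
$T=\max\{T_*,\Lambda_0,(16C_1)^4\}$. Let $q,t,w$ now denote the data
given by that lemma, and put $a=\exp(\xi(\epsilon t))$. The quantities
$|t|$, $|w|$ and $\sqrt k\,\dist_M(y,q)$ are bounded, and
$|R_1|\le8C_1\Lambda^{-1/4}\le1/2$ in (\ref{eqn:main}).

Since $\ell$ divides $k$, the covariants are the $K$-invariant
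functions. These include the constants, so
$$1\le F_{q,k}(a,w)\le e^{\pi|w|^2}.$$
By Lemma \ref{lem:flow}, the holomorphic function $\theta$ vanishes to
second order at the origin. Hence
$$\log\|a\cdot\e(w/\sqrt k)\|^{2k}
=-2\epsilon^{-2}\,\mathrm{Re}\,\theta(\epsilon t,\epsilon w)
-k\,\varphi\big(r\Gamma(\epsilon t,\epsilon w)\big)=O(1).$$
Theorem \ref{thm:1} thus gives
$\nu_{k,0}(y)\asymp k^{n-d/2}/\vol(G\cdot q)$.

In (\ref{eqn:vol}), the factor $\vol(G/K)$ takes finitely many values.
Moreover $\sqrt k\,\lambda_j(q)\ge\Lambda\ge1$ for $j\le d$, while
$\lambda_j(q)=0$ for $j>d$. It follows that
$$\nu_{k,0}(y)\asymp k^n\prod_{j=1}^{\dim G}
\big(1+\sqrt k\,\lambda_j(q)\big)^{-1}.$$
The singular values of a smooth bundle map are Lipschitz functions on
$M$. So $\sqrt k\,|\lambda_j(q)-\lambda_j(y)|=O(1)$, and we may replace
$q$ by $y$ in the product. This proves the theorem.\qed

\bigskip

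To deduce Corollary \ref{cor:2}, take $M=\mathbb P(V)$ and
$L=\mathcal O(1)$. For a unit vector $v$ we have
$$\nu_{k,0}([v])=\frac{(k+n)!}{k!}\,\|\Pi_kv^{\otimes k}\|^2.$$
If $\mathrm{cap}(v)=0$ there is nothing to prove. Otherwise some
homogeneous invariant polynomial of positive degree is nonzero at $v$,
so $[v]\in M^{ss}$, and $e^{-\Theta([v])}=\mathrm{cap}(v)^2$. The
product in Theorem \ref{thm:4} is $O(k^{\dim(G)/2})$, and the corollary
follows by homogeneity.

\begin{thebibliography}{BGW}

\bibitem[BBS]{bbs} R. Berman, B. Berndtsson, J. Sj\"ostrand,
\emph{A direct approach to Bergman kernel asymptotics for positive line
bundles}, Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem[BS]{bs} L. Boutet de Monvel, J. Sj\"ostrand,
\emph{Sur la singularit\'e des noyaux de Bergman et de Szeg\"o},
Ast\'erisque \textbf{34--35} (1976), 123--164.

\bibitem[BGW]{bgw} D. Burns, V. Guillemin, Z. Wang,
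\emph{Stability functions}, arXiv:0804.3225.

\bibitem[FW]{fw} C. Franks, M. Walter,
\emph{Minimal length in an orbit closure as a semiclassical limit},
arXiv:2004.14872.

\bibitem[G]{gal} A. Galasso,
\emph{Scaling limits for equivariant Szeg\H{o} kernels near a singular
point of the moment map and applications to K\"ahler reduction},
arXiv:2611.30311.

\bibitem[GR]{gr} R. C. Gunning, H. Rossi,
\emph{Analytic functions of several complex variables},
Prentice-Hall, 1965.

\bibitem[MM]{mm} X. Ma, G. Marinescu,
\emph{Exponential estimate for the asymptotics of Bergman kernels},
Math. Ann. \textbf{362} (2015), 1327--1347.

\bibitem[MZ]{mz} X. Ma, W. Zhang,
\emph{Bergman kernels and symplectic reduction},
Ast\'erisque \textbf{318} (2008); arXiv:math/0607605.

\bibitem[P1]{p1} R. Paoletti,
\emph{Moment maps and equivariant Szeg\"o kernels},
J. Symplectic Geom. \textbf{2} (2003); arXiv:math/0303141.

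\bibitem[P2]{p2} R. Paoletti,
\emph{Scaling limits for equivariant Szeg\"o kernels},
J. Symplectic Geom. \textbf{6} (2008); arXiv:math/0612547.

\bibitem[R]{ram} P. Ramacher,
\emph{The equivariant spectral function of an invariant elliptic
operator. $L^p$-bounds, caustics, and concentration of eigenfunctions},
J. Math. Pures Appl. \textbf{109} (2018), 1--49.

\bibitem[S]{sj} R. Sjamaar,
\emph{Holomorphic slices, symplectic reduction and multiplicities of
representations}, Ann. of Math. \textbf{141} (1995), 87--129.

\bibitem[SL]{sl} R. Sjamaar, E. Lerman,
\emph{Stratified symplectic spaces and reduction},
Ann. of Math. \textbf{134} (1991), 375--422.

\bibitem[Z]{zh} S. Zhang,
\emph{Geometric reductivity at Archimedean places},
Internat. Math. Res. Notices (1994), no. 10, 425--433.

\end{thebibliography}

\end{document}
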